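\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand\O{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\W{\mathcal{W}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title{The gonality theorem for secant varieties\\ admits no linear degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Choe, Kwak and Park proved that the gonality sequence of a curve determines the
length of the linear strand of each secant variety, provided that the degree of
the embedding is large enough. For the curve itself, a degree linear in the
genus $g$ is known to suffice. We show that no bound linear in $g$ and $k$
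exists for the $k$-th secant variety. For fixed $k$, a general curve requires
degree at least $(k+2-o(1))g$. If $k$ is allowed to grow with $g$, the required
degree can exceed $g^{3/2}/8$.

\bigskip
Let $C\subset\mathbf P^r$ be a smooth curve of genus $g\ge2$, embedded by the
complete linear system of a line bundle $L$ of degree $d=g+r\ge 2g+2k+1$. Let
$\Sigma_k$ be the union of its $(k+1)$-secant $k$-planes. Ein, Niu and Park
\cite{ENP} showed that $\Sigma_k$ is arithmetically Cohen--Macaulay. Its ideal
starts in degree $k+2$, so the linear strand of its resolution consists of the
Koszul groups $K_{p,k+1}(\Sigma_k)$. Put
\[
\gamma^q(C)=\min\{m-q : C\text{ carries a }g^q_m\}.
\]
For a general curve, $\gamma^q(C)=g-\lfloor g/(q+1)\rfloor$ by the
Brill--Noether theorem. Choe and Kwak \cite{CK} conjectured, and Choe, Kwak and
Park \cite{CKP} proved, that for $d\gg0$
\begin{equation}\tag{G}\label{G}
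K_{p,k+1}(\Sigma_k)\ne0\iff 1\le p\le r-2k-1-\gamma^{k+1}(C).
\end{equation}
Let $d_0(C,k)$ be the least integer $\ge 2g+2k+1$ such that \eqref{G} holds for
all $L$ of degree $d\ge d_0(C,k)$.

For $k=0$, statement \eqref{G} is the gonality conjecture of Green and
Lazarsfeld. It was proved by Ein and Lazarsfeld \cite{EL}, who expected a degree
linear in $g$ to be enough. Rathmann \cite{Rat} confirmed this by showing
$d_0(C,0)\le 4g-3$, and Niu and Park \cite{NP} obtained the optimal bound
$2g+\operatorname{gon}(C)$. The proof in \cite{CKP} rests on Fujita--Serre
vanishing and gives no bound. It leaves open the corresponding problem for
secant varieties:

\begin{question}\label{q}
Is $d_0(C,k)$ bounded by a linear function of $g$ and $k$? Is it at least
bounded by $Ag+f(k)$ for some absolute constant $A$ and some function $f$?
\end{question}

The answer to both parts is negative. A count of dimensions shows that the
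linear strand of $C$ has length at least about $r^2/d$. Our first result says
that asymptotically all secant varieties inherit this length.

\begin{theorem}\label{thmA}
Fix $k\ge0$ and $\varepsilon>0$. If $g$ is sufficiently large, then
\[
K_{p,k+1}(\Sigma_k)\ne0\quad\text{for}\quad 1\le p\le(1-\varepsilon)\,r^2/d,
\]
for every curve $C$ of genus $g$ and every $L$ of degree $d\ge2g+2k+1$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $k\ge1$ and a real number $A$ with $2<A<k+2$. There is a constant $c>0$ with
the following property. If $C$ is a general curve of sufficiently large genus
and $L$ is any line bundle of degree $2g+2k+1\le d\le Ag$, then the linear
strand of $\Sigma_k$ is at least $cg$ steps longer than \eqref{G} predicts. In
particular
\[
d_0(C,k)\ge(k+2-o(1))\,g\qquad(g\to\infty).
\]
\end{corollary}

Thus bounds of the form $2g+\gamma^{k+1}(C)+f(k)$, modelled on \cite{NP}, fail
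for every $k\ge1$. Bounds of the form $4g+f(k)$, modelled on \cite{Rat}, fail
for every $k\ge3$.

Our second theorem needs a divisibility condition, but it is uniform in $k$.

\begin{theorem}\label{thmB}
There is an absolute constant $g_0$ with the following property. Let
$g=(k+2)b-1\ge g_0$ for an integer $b\ge k+2$, and let
\[
2g+2k+1\le d\le g+(k+2)g/8,\qquad p=r-2k-1-g+b.
\]
Then $K_{p,k+1}(\Sigma_k)\ne0$ for every curve $C$ of genus $g$ and every $L$ of
degree $d$.
\end{theorem}

A general curve of this genus has $\gamma^{k+1}(C)=g-b+1$, so this value of $p$
lies outside the range in \eqref{G}. The choice $b=k+2$ gives

\begin{corollary}
If $C$ is general of genus $g=(k+2)^2-1$ and $k$ is large, then
$d_0(C,k)>g^{3/2}/8$.
\end{corollary}

For (\ref{thmA}) we study the action of the symmetric group on the sections of
$L^{\boxtimes t}(-\sum\Delta_{i,j})$ over $C^t$. The use of these line bundles
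for syzygies goes back to Green \cite{Gr}. A short linear strand restricts the
Young diagrams that can occur, and hence bounds the number of sections. For
large $t$ this contradicts an inequality of Golod--Shafarevich type \cite{GS}.
The count of diagrams is the one familiar from Regev's work on polynomial
identities \cite{Reg}.

For (\ref{thmB}) we observe that the syzygy exists on every curve of a
Brill--Noether divisor. The degree of this divisor is too large for it to lie in
the degeneracy locus of the relevant Koszul map, unless the map degenerates
everywhere. Hirschowitz and Ramanan \cite{HR} compared such classes for pencils,
in order to prove a vanishing statement.

We do not prove upper bounds for $d_0(C,k)$. The last section comments on this.

\section*{Notations and conventions}

We work over $\mathbf C$ and write
\[
V=H^0(L),\qquad n=\dim V=r+1,\qquad a=k+2.
\]
$\hat C\subset V^\vee$ is the affine cone over $C$, and $I\subset S=\operatorname{Sym}V$
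is the ideal of $\Sigma_k$. Thus
$K_{p,k+1}(\Sigma_k)=\operatorname{Tor}^S_{p-1}(I,\mathbf C)_{p-1+a}$ for $p\ge1$.

Elements of $V^{\otimes t}$ are regarded as multilinear forms on $V^\vee$, and
$\wedge^tV$, $S^tV$ as the alternating and the symmetric ones. Let
$Y^t\subset V^{\otimes t}$ be the space of forms which vanish whenever two of the
arguments are equal to the same point of $\hat C$.

A Young diagram with $t$ boxes \emph{occurs} if the corresponding irreducible
representation of $\mathfrak S_t$ is contained in $Y^t$. A single row stands for
the trivial representation. The dimension of the representation with diagram
$\mu$ is $f^\mu$.

\section{Two sources of syzygies}

For $p\ge1$ consider the map
\[
\Phi_p\colon\wedge^{p-1}V\otimes S^aV\longrightarrow
\big(\wedge^{p-2}V\otimes S^{a+1}V\big)\oplus
\big(\wedge^{p-1}V\otimes S^kV\otimes H^0(L^2)\big).
\]
Its first component is the Koszul differential. Its second component is induced
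by $S^aV\to S^kV\otimes S^2V\to S^kV\otimes H^0(L^2)$. The following proposition
uses the description of secant equations by prolongation \cite{SS}. The
syzygies in (ii) are the determinantal ones of \cite{SV}.

\begin{proposition}\label{prop21}
We have $\Ker\Phi_p\subset K_{p,k+1}(\Sigma_k)$. This kernel is nonzero in each
of the following cases:
\begin{itemize}
\item[\textup{(i)}] a diagram with at least $p$ rows and at least $a$ columns
occurs;
\item[\textup{(ii)}] there is a line bundle $A$ on $C$ with $h^0(A)\ge a$ and
$h^0(L\otimes A^{-1})\ge p+a-1$.
\end{itemize}
\end{proposition}

\begin{proof}
If a form of degree $j\le k+1$ vanishes on $\Sigma_k$, then its polarization
vanishes on $\hat C^j$, hence is zero. So $I_j=0$ for $j<a$, and
\[
K_{p,k+1}(\Sigma_k)=\Ker\big(\wedge^{p-1}V\otimes I_a\to
\wedge^{p-2}V\otimes S^{a+1}V\big).
\]
The kernel of the second component of $\Phi_p$ is $\wedge^{p-1}V\otimes\Pi$, where
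$\Pi=S^aV\cap Y^a$. Expand the value of an element of $\Pi$ at $x_0+\dots+x_k$
with $x_i\in\hat C$. Every term has a repeated argument, so $\Pi\subset I_a$.
This proves the inclusion. Now put $t=p+a-1$.

(i) Since $Y^{j+1}\subset Y^j\otimes V$, the branching rule shows that every
subdiagram of an occurring diagram occurs. Hence the hook $(a,1^{p-1})$ occurs
in $Y^t$. By Pieri's rule, this representation contains a vector $\varphi\ne0$
which is alternating in the first $p-1$ arguments and symmetric in the last $a$.
Thus $\varphi\in\wedge^{p-1}V\otimes\Pi$. If $p=1$ we are done. Otherwise the
Koszul differential is a multiple of the symmetrization over the last $a+1$
arguments. It kills $\varphi$, because a diagram with $a$ columns has no
$\mathfrak S_{a+1}$-invariants.

(ii) Multiplication of sections gives a $1$-generic $a\times t$ matrix of linear
forms, which has rank $\le1$ on $\hat C$. The ideal $J$ of its maximal minors has
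the expected codimension $p$, and the Eagon--Northcott complex is its minimal
resolution \cite[Thm.~6.4]{Eis}. So the Koszul differential has a nonzero kernel
on $\wedge^{p-1}V\otimes J_a$. The polarized determinant vanishes if two of its
arguments are the same matrix of rank $\le1$. Hence $J_a\subset\Pi$.
\end{proof}

\section{Secant varieties of fixed order}

Fix a real number $z$ with $0<z<r/g$, and put
\[
\alpha=\frac{r-gz}{(1+z)^2}.
\]
For a finite-dimensional graded vector space $M=\bigoplus M_j$ write
$|M|=\sum_jz^j\dim M_j$. For $s\ge0$ let
\[
Y^s_j=Y^{j+s}\cap\big(\wedge^jV\otimes V^{\otimes s}\big),\qquad
y_s=\sum_jz^j\dim Y^s_j.
\]
In particular $y_0=(1+z)^n$. We compare two estimates for $y_s$.

\begin{proposition}\label{upper}
If $K_{p,k+1}(\Sigma_k)=0$ for some $p\ge1$, then
\[
y_s\le n^s\sum_{j<p}\binom njz^j+(1+z)^n\,\frac{(k+1)^{2s}(n+k)^s}{s!}.
\]
\end{proposition}

\begin{proposition}\label{lower}
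If $8sd\le\alpha^2$, then $y_s\ge(\alpha/2)^s(1+z)^n$.
\end{proposition}

\begin{proof}[Proof of \textup{(\ref{thmA})}]
We may assume $\varepsilon<1$ and $g\ge2k+1$. Applying (\ref{prop21})(ii) to a
line bundle of degree $g+k+1$ gives the nonvanishing for $p\le r-g-2k-1$. This
settles the case $\varepsilon r\ge2g$. So we may assume $d\le\Lambda g$, where
$\Lambda=1+2/\varepsilon$.

Take $z=(1-\varepsilon/2)r/g$. Then $1+z\le\Lambda$, so
$\alpha\ge\varepsilon r/(2\Lambda^2)$ and
$\alpha/(2n)\ge\beta:=\varepsilon/(8\Lambda^2)$. Fix $s$, depending only on $k$
and $\varepsilon$, such that
\[
2^s(k+1)^{2s}/s!\le\beta^s/2.
\]
For large $g$ we have $8sd\le\alpha^2$, because $r>g$ and $d\le\Lambda g$.

Suppose that $K_{p,k+1}(\Sigma_k)=0$ with $1\le p\le(1-\varepsilon)r^2/d$.
Combine (\ref{upper}) and (\ref{lower}) and divide by $n^s(1+z)^n$. This gives
\[
\beta^s/2\le(1+z)^{-n}\sum_{j<p}\binom njz^j.
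\]
The right side is a lower tail of a binomial distribution with variance at most
$n/4$ and mean $nz/(1+z)\ge(1-\varepsilon/2)r^2/d$. The mean exceeds $p$ by at
least $\varepsilon r^2/(2d)\ge\varepsilon r/4$. By Chebyshev's inequality the
tail is at most $8/(\varepsilon^2r)$. This is a contradiction for large $g$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{cor})}]
We have $r^2/d=r-g+g^2/d$, so for $d\le Ag$
\[
(1-\varepsilon)\,r^2/d\ \ge\ r-g+(1/A-\varepsilon A)\,g.
\]
For a general curve the upper limit in \eqref{G} is less than $r-g+g/(k+2)$.
Apply (\ref{thmA}) with $\varepsilon$ so small that $1/A-\varepsilon A>1/(k+2)$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{upper})}]
For $j<p$ we use the trivial bound $\dim Y^s_j\le\binom njn^s$. Let $j\ge p$, and
let $\mu$ be the diagram of an irreducible $\mathfrak S_s$-submodule of $Y^s_j$.
Then some diagram occurring in $Y^{j+s}$ contains both $\mu$ and a column of
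length $j$. By (\ref{prop21})(i), $\mu$ has at most $k+1$ columns.

By the hook content formula, the $\mu$-isotypic part of $V^{\otimes s}$ has
dimension at most $(f^\mu)^2(n+k)^s/s!$. The transposes of all diagrams with $s$
boxes and at most $k+1$ columns appear in $(\mathbf C^{k+1})^{\otimes s}$.
Summing over these diagrams, we get
$\sum(f^\mu)^2\le(\sum f^\mu)^2\le(k+1)^{2s}$. Therefore
$\dim Y^s_j\le\binom nj(k+1)^{2s}(n+k)^s/s!$.
\end{proof}

For (\ref{lower}) we add one argument at a time. Let $M$ be a finite-dimensional
graded module over $\wedge V^\vee$, on which $x\in V^\vee$ acts by an operator
$\iota_x$ of degree $-1$. For a line bundle $B$ on $C$ there is a Koszul
differential
\[
\partial\colon M\otimes H^0(B)\to M\otimes H^0(B\otimes L),\qquad
\partial(w\otimes f)=\sum\iota_{x_i}w\otimes v_if,
\]
where $x_i$ and $v_i$ are dual bases of $V^\vee$ and $V$. We have
$\partial^2=0$. All spaces are graded by the degree in $M$.

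\begin{proposition}\label{step}
The kernel $Z$ of $\partial$ on $M\otimes V$ satisfies $|Z|\ge\alpha|M|$.
\end{proposition}

\begin{proof}
Choose a point $o\in C$ and sections $u,v\in V$ without common zeros. Put
$U=H^0(L(-o))$, a space of dimension $r$. By the base point free pencil trick,
the sum $uU+vU$ is direct. Its codimension in $H^0(L^2(-o))$ is therefore
$2d-g-2r=g$. Hence
\[
K=\{\varphi\in M\otimes U:\ \partial\varphi\in M\otimes(uU\oplus vU)\}
\]
satisfies $\dim K_j\ge r\dim M_j-g\dim M_{j-1}$, and so $|K|\ge(r-gz)|M|$.

For $\varphi\in K$ write $\partial\varphi=u\,T_1\varphi+v\,T_2\varphi$ with
$T_i\varphi\in M\otimes U$. Then
$u\,\partial T_1\varphi+v\,\partial T_2\varphi=0$. By the pencil trick again,
there is a $\psi\in M\otimes U$ with
\[
\partial T_1\varphi=v\psi,\qquad\partial T_2\varphi=-u\psi.
\]
Thus $T_1$ and $T_2$ are endomorphisms of $K$ of degree $-1$, and
$T_1^2=T_2^2=T_1T_2+T_2T_1=0$.

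If $T$ is an endomorphism of degree $-1$ of a graded space $K'$ and $T^2=0$,
then $|K'|\le(1+z)|\Ker T|$. Apply this to $T_1$ on $K$ and then to $T_2$ on
$\Ker T_1$. As $\Ker T_1\cap\Ker T_2\subset Z$, we obtain $|K|\le(1+z)^2|Z|$.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{lower})}]
Let $1\le i\le s$. Contraction in the first alternating argument makes
$M=\bigoplus_jY_j^{i-1}$ a module over $\wedge V^\vee$. The space $Z_j$ of
(\ref{step}) consists of the forms in $Y_j^{i-1}\otimes V$ which vanish whenever
the last argument and one of the $j$ alternating arguments are the same point of
$\hat C$.

To obtain $Y^i_j$ from $Z_j$, we must impose the same condition for the last
argument paired with each of the $i-1$ remaining ones. Each of these conditions
is the vanishing of a linear map $Z_j\to Y_j^{i-2}\otimes H^0(L^2)$. Since
$h^0(L^2)\le2d$, we get
\[
y_i\ge\alpha\,y_{i-1}-2d(i-1)\,y_{i-2},
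\]
where the last term is absent for $i=1$. If $y_{i-1}\ge(\alpha/2)y_{i-2}$, then
\[
y_i\ge(\alpha-4sd/\alpha)\,y_{i-1}\ge(\alpha/2)\,y_{i-1}.
\]
The proposition follows by induction.
\end{proof}

\section{Secant varieties of growing order}

In this section and the next,
\[
3\le a\le b,\qquad g=ab-1,\qquad m=g-1+a-b.
\]
The Brill--Noether number of a $g^{a-1}_m$ is $-1$. The curves carrying such a
series form an irreducible divisor $D\subset M_g$ \cite{EH2}, \cite{St}. Let $N$
be the number of standard tableaux on an $a\times b$ rectangle. The average hook
length of the rectangle is $(a+b)/2\le b$, so the hook length formula gives
\begin{equation}\label{eqN}
N\ge(ab)!/b^{ab}\ge(a/e)^{g+1}.
\end{equation}

For a smooth family $\pi\colon X\to B$ of curves over a smooth projective curve,
write $\omega=\omega_{X/B}$ and $\kappa=\omega\cdot\omega$. By Arakelov's theorem,
$\omega$ is nef, and $\kappa>0$ unless the family is isotrivial.

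\begin{theorem}\label{many}
A general curve of genus $g$ is a fiber of a non-isotrivial smooth family over a
smooth projective curve, in which the number of fibers belonging to $D$ is
finite and at least $N\kappa/54$.
\end{theorem}

The fibers are counted without multiplicities. We prove (\ref{many}) in the next
section.

\begin{proof}[Proof of \textup{(\ref{thmB})}]
The assumption on $d$ forces $a>8$. We have $p\ge b$ and $p+a-1=n-m$. By
Riemann--Roch and (\ref{prop21})(ii), $\Ker\Phi_p\ne0$ whenever $C\in D$. We
show that $\Ker\Phi_p\ne0$ for all pairs $(C,L)$.

This is a closed condition. So we may assume that $C$ is general and that
$L^{\nu(2g-2)}\cong\omega_C^{\nu d}$ for some $\nu\ge1$, since such line bundles
are dense in $\Pic^d(C)$. Suppose that $\Phi_p$ is injective for $(C,L)$, and
take a family as in (\ref{many}).

The fiberwise $\nu(2g-2)$-th roots of $\omega^{\nu d}$ form a finite \'etale
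cover of $B$. We replace $B$ by the component containing $L$. As the Brauer group
of a curve vanishes, $L$ extends to a line bundle $\LL$ on $X$ such that
$\LL^{\nu(2g-2)}\otimes\omega^{-\nu d}$ is a pullback from $B$. After a further
cover of degree $\nu(2g-2)$, unramified over the points belonging to $D$, the
line bundle on $B$ has a root of this order. Twisting by it, we may assume the
numerical equivalence
\[
\LL\equiv\tau\omega,\qquad\tau=d/(2g-2)>1.
\]
These covers multiply $\kappa$ and the number of fibers in $D$ by the same
factor.

The bundles $V_i=\pi_*\LL^i$ $(i=1,2)$ are nef. Otherwise, after a finite base
change, $V_i$ would have a quotient line bundle $T$ of negative degree. Then
$\LL^i\otimes\omega^{-1}\otimes\pi^*T^{-1}$ is nef and big, and
Kawamata--Viehweg vanishing gives $H^1(V_i\otimes\omega_B\otimes T^{-1})=0$. But
this group surjects onto $H^1(\omega_B)\ne0$.

By Grothendieck--Riemann--Roch, the maximal slopes therefore satisfy
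\[
\mu_{\max}(V_i)\le\deg V_i=\big(i^2\tau^2-i\tau+\tfrac16\big)\frac\kappa2
\le\frac{i^2\tau^2\kappa}2.
\]
The maps $\Phi_p$ form a generically injective map of vector bundles $E\to F$ on
$B$, where $E=\wedge^{p-1}V_1\otimes S^aV_1$ has nonnegative degree. Maximal
slopes are additive under tensor products, so
\[
\mu_{\max}(F)\le(p+a-1)\deg V_1+\deg V_2\le d\tau^2\kappa/2.
\]
The saturation of $E$ in $F$ differs from $E$ at every point belonging to $D$.
Its degree is therefore at least $N\kappa/54$, and it is at most
$\rk E\cdot\mu_{\max}(F)$. We conclude that
\begin{equation}\label{eqR}
N\le27d\tau^2\rk E\le d^3\binom n{m+a}n^a.
\end{equation}

Now $n\le ag/8+1$ and $m+a\le g+1+a$. Hence
\[
\binom n{m+a}\le(a/8)^{m+a}(1+8/a)^n\le(a/8)^{g+1+a}e^{g+1}.
\]
Together with \eqref{eqN} and \eqref{eqR} this gives
$(8/e^2)^{g+1}\le d^3(an)^a$. Since $a\le\sqrt{g+1}$ and $n\le d\le g^2$, the
logarithm of the right side is $O(\sqrt g\log g)$ with an absolute constant. As
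$8>e^2$, this is impossible for large $g$.
\end{proof}

\section{The degree of the Brill--Noether divisor}

Let $\W$ be the determinantal subscheme of the universal Picard variety with
fibers $W^{a-1}_m(C)$. For a family over $B$, let $\W_B$ be its pullback.

\begin{proposition}\label{reduced}
Over a dense open subset $D^0$ of the reduced divisor $D$, the scheme $\W$ is an
\'etale cover of $D^0$ of degree at most $2$.
\end{proposition}

\begin{proposition}\label{count}
Let $X\to B$ be a smooth family over a smooth projective curve. If $\W_B$ is
finite, then its length is
\[
\frac{\big(g^2-(b-a)^2\big)(g+3)}{24\,g(g-1)(g-2)}\,N\kappa.
\]
\end{proposition}

The class of $D$ was computed by Eisenbud and Harris \cite{EH1}, see also
\cite[Cor.~1]{FT}. We need its size rather than its slope, and we must
distinguish between counting curves and counting linear series. For this reason
we prove both propositions.

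\begin{proof}[Proof of \textup{(\ref{many})}]
Consider the closure of $M_g$ in the Satake compactification. The boundary, the
locus of curves with automorphisms and $D\setminus D^0$ all have codimension
$\ge2$. A general complete intersection curve $B$ avoids them and meets $D$
transversally, and such curves sweep out a dense subset of $M_g$. By
(\ref{reduced}), $\W_B$ is reduced, with at most two points over each point of
$B\cap D$. Since $b-a\le g/3$, its length is at least $N\kappa/27$ by
(\ref{count}).
\end{proof}

\begin{proof}[Proof of \textup{(\ref{reduced})}]
As $D$ is irreducible and $\W$ is proper over the moduli stack, it suffices to
find one curve $C\in D$ such that $W^{a-1}_m(C)$ consists of at most two reduced
points, at which $\W$ is smooth of dimension $3g-4$. We find it on a K3 surface,
by the method of Lazarsfeld \cite{Laz}. Lattices like the one below are used in
\cite{AHK} to distinguish Brill--Noether loci.

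\smallskip
\emph{Step 1: the surface.}
Put $a'=a-2$, $b'=b-2$ and $c=a'b'+a'+b'+2$. The lattice
$\mathbf ZP\oplus\mathbf ZQ$ with
\[
P^2=2a',\qquad Q^2=2b',\qquad P\cdot Q=c
\]
is even of signature $(1,1)$. It is therefore the Picard lattice of a K3 surface
$S$ \cite[Cor.~2.9]{Mor}. After reflections and a change of sign, we may assume
that $H=P+Q$ is nef. We have $H^2=2g-2$ and $H\cdot P=m$.

Let $\Gamma=xP+yQ$ be the class of an irreducible curve, so that
$\Gamma^2\ge-2$ and $\Gamma\cdot H\ge0$. If $xy\ge0$, then $x,y\ge0$. Suppose
that $xy<0$ and $|x|\ge|y|$. From $a'x^2+b'y^2+1\ge c|xy|$ we get
$a'|x|\ge(c-b'-1)|y|$. Hence $|x|>2|y|$ and $2a'|x|>c|y|$. It follows that
$\Gamma\cdot P$ and $\Gamma\cdot Q$ both have the sign of $x$. So $x>0$ and
$x+y\ge2$. The case $|y|\ge|x|$ is symmetric.

Thus $P$ and $Q$ are ample, and every irreducible curve has $x+y\ge1$, with
equality only for the classes $P$ and $Q$. This shows:
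\begin{itemize}
\item[(A)] Neither $P$ nor $Q$ is a sum of two nonzero effective classes, and
the only such decomposition of $H$ is $P+Q$.
\end{itemize}
We have $h^0(P)=a$, $h^0(Q)=b$ and $h^0(H)=ab$. By (A), the systems $|P|$ and
$|Q|$ have no fixed components, so they have no base points \cite{SD}.

For a torsion-free sheaf $F$ on $S$ put $s(F)=\chi(F)-\rk F$. We use two
standard facts.
\begin{itemize}
\item[(B)] If $K$ is a locally free subsheaf of a trivial bundle and $H^0(K)=0$,
then $-c_1(F)$ is effective and nonzero for every nonzero subsheaf $F\subset K$.
\item[(C)] If $c_1(F)^2-2\rk(F)s(F)<-2$, then $F$ has an endomorphism with
nonzero kernel and nonzero image.
\end{itemize}
In (B), $\det F$ embeds into a trivial bundle. If $\det F$ were trivial, then
$F^{\vee\vee}\subset K$ would be trivial too. In (C), Riemann--Roch gives
$\chi(F,F)>2$, so $F$ is not simple by Serre duality. One then subtracts an
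eigenvalue from a non-scalar endomorphism. Together, (A), (B) and (C) imply:
\begin{itemize}
\item[(D)] Let $F\subset K$ be as in (B). If $c_1(F)=-P$, then
$\rk(F)s(F)\le a-1$. If $c_1(F)=-Q$, then $\rk(F)s(F)\le b-1$.
\end{itemize}

\smallskip
\emph{Step 2: the multiplication $H^0(P)\otimes H^0(Q)\to H^0(H)$ is bijective.}
Otherwise there is a relation $\sum_{i=1}^\rho u_iv_i=0$ with independent
$u_i\in H^0(P)$, independent $v_i\in H^0(Q)$ and $2\le\rho\le a$. Let $K$ be the
kernel of $(v_i)\colon\O_S^\rho\to Q$. The cokernel has finite length, so $K$ is
as in (B), with $c_1(K)=-Q$ and $s(K)\ge\rho+1-b$.

The $u_i$ embed $P^{-1}$ into $K$. Let $F\subset K$ have maximal rank among the
subsheaves with $c_1(F)=-P$. By (A) and (B) we may take $F$ saturated. The
torsion-free sheaf $G=K/F$ has $c_1(G)=P-Q$ and $1\le\rk G\le\rho-2$. By (D),
$s(G)\ge\rho+2-a-b$. Since $(P-Q)^2=-2a'b'-4$ and $\rho-2\le a'\le b'$, we find
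\[
c_1(G)^2-2\rk(G)s(G)\le-2a'b'-4+2(\rho-2)\big(a'+b'-(\rho-2)\big)\le-4.
\]
Take an endomorphism of $G$ as in (C). The preimages in $K$ of its kernel and of
its image both have larger rank than $F$, and their first Chern classes add up to
$-H$. By (A) and (B) one of these classes is $-P$, contrary to the choice of $F$.

\smallskip
\emph{Step 3: the line bundles.}
Let $C\in|H|$ be smooth, let $A\in W^{a-1}_m(C)$, and choose
$U\subset H^0(A)$ of dimension $a$. The bundle $K=\Ker(U\otimes\O_S\to A)$ is as
in (B). It has rank $a$, first Chern class $-H$, and $s(K)\ge b$. Since
$H^2-2ab=-4$, we can apply (C). The kernel and the image of the endomorphism are
subsheaves of $K$ with first Chern classes $-P$ and $-Q$, in some order.

If both had rank $\ge2$, then (D) would give $s(K)\le(a+b-2)/2<b$. So one of
them, say $F$, has rank $a-1$. Write $c_1(F)=-R$. If $R=Q$, then (D) gives
$b\le a-1+(b-1)/(a-1)$, which forces $a=b$. In either case $h^0(R)=a$ and
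$R\cdot H=m$.

Let $F'$ be the saturation of $F$ in $U\otimes\O_S$. The map $F'\to A$ is zero.
Otherwise $F$ would lie in its kernel, which has first Chern class $c_1(F')-H$,
and $R-H$ would be effective. Hence $F'\subset K$, and $c_1(F')=-R$ by (A) and
(B). So $F'$ is the kernel of a map $U\otimes\O_S\to R$. As $H^0(F')=0$, this map
identifies $U$ with $H^0(R)$, and it is surjective. We obtain a nonzero map
$R|_C\to A$ between line bundles of the same degree.

Conversely, restriction identifies $H^0(P)$ with $H^0(P|_C)$ and $H^0(Q)$ with
$H^0(Q|_C)$, by Kodaira vanishing. Therefore the points of $W^{a-1}_m(C)$ are
$P|_C$ and, if $a=b$, also $Q|_C$.

\smallskip
\emph{Step 4: the tangent spaces.}
By symmetry it suffices to treat $A=P|_C$. Near $(C,A)$ the scheme $\W$ is
defined by $ab=g+1$ equations. Their differentials are given by a map from
$H^0(A)\otimes H^0(\omega_C\otimes A^{-1})=H^0(P)\otimes H^0(Q)$ to the cotangent
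space of the universal Picard variety. This map lifts the Petri map $\mu_0$, and
on $\Ker\mu_0$ it is the Gaussian map
$\mu_1(\sum u_i\otimes v_i)=\sum v_i\,du_i|_C$ \cite[Ch.~XXI]{ACG}.

By Step 2, $\Ker\mu_0$ is spanned by the tensor $\psi$ whose product is the
equation of $C$. Hence $\mu_0$ is surjective, and $A$ is a reduced point of
$W^{a-1}_m(C)$. It remains to show that $\mu_1(\psi)\ne0$ for some smooth $C$.

The pairs $(\psi,x)$, where $x$ lies on the curve defined by $\psi$, form an
irreducible variety. So it suffices to find one pair for which
$\sum v_i\,du_i$ and $\sum u_i\,dv_i$ are independent at $x$. The maps defined by
$P$ and $Q$ are finite. At a general point $x$ we can therefore choose sections
such that $u_1/u_0$ and $v_1/v_0$ are local coordinates centered at $x$. Then
$\psi=u_1\otimes v_0+u_0\otimes v_1$ has the required property.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{count})}]
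After a finite base change, we may assume that $\pi$ has a section and that
$\omega\cong\eta^{2g-2}$ for a line bundle $\eta$. We use $\eta^m$ to identify the
relative $\Pic^m$ with the Jacobian $f\colon J\to B$. We work in rational
cohomology, omit pullbacks, and also write $\kappa$ for $\pi_*\omega^2$.

Let $\ell$ be the class of a Poincar\'e bundle on $X\times_BJ$, corrected by a
class from $J$ so that $\pi_*(\ell\omega)=0$. This twist does not affect the
class of a degeneracy locus. Put $u=b-a$ and $\sigma=-u/(2g-2)$. By
Grothendieck--Riemann--Roch, the negative of the derived direct image of the
universal bundle of degree $m$ has Chern character
\[
\sum_j\zeta_j/j!=-\pi_*\big(e^{\ell+\sigma\omega}(1-\omega^2/24)\big),
\]
where $\zeta_j$ has codimension $j$. By Porteous' formula \cite[14.4]{Ful}, the
class of $\W_B$ is the Schur function of the rectangle with $b$ rows and $a$
columns, evaluated at the power sums $\zeta_j$. Let $\chi$ be the character of
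this rectangle, and $z_\rho$ the order of the centralizer of a permutation of
type $\rho$. Frobenius' formula gives
\begin{equation}\label{eqF}
\operatorname{length}\W_B=\sum_{\rho\,\vdash\,g+1}\chi(\rho)\,
\frac{\deg\zeta_\rho}{z_\rho},\qquad\zeta_\rho=\prod_i\zeta_{\rho_i}.
\end{equation}

Multiplication by $\nu$ on $J$ has degree $\nu^{2g}$ and takes $\ell$ to
$\nu\ell$. So only terms with exactly $2g$ factors $\ell$ survive under $f_*$.
Put $\theta=-\frac12\pi_*\ell^2$. Then
\[
\zeta_1=\theta+\big(\tfrac1{24}-\tfrac{\sigma^2}2\big)\kappa,\quad
\zeta_2=-\tfrac13\pi_*\ell^3-\sigma\pi_*(\ell^2\omega)+\cdots,\quad
\zeta_3=-\tfrac14\pi_*\ell^4+\cdots,
\]
where the dots stand for terms with fewer factors $\ell$. In general $\zeta_j$
has at most $j+1$ such factors. Hence only the four partitions with at least
$g-1$ parts contribute to \eqref{eqF}.

On $X\times_BX$ consider the class
\[
h=\Delta-\frac{\omega_1+\omega_2}{2g-2}+\frac\kappa{(2g-2)^2}.
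\]
Integration over either factor kills $h$, and it kills the product of $h$ with
the class $\omega$ of that factor. Moreover, $h$ times any quadratic expression
in $\omega_1,\omega_2,\kappa$ has degree $0$. The restriction of $h$ to the
diagonal is $\delta=-\frac g{g-1}\omega+\frac\kappa{(2g-2)^2}$. Using
$\Delta|_\Delta=-\omega$, we find the degrees
\begin{equation}\label{eqH}
\delta\omega=-\frac{2g-1}{2g-2}\kappa,\qquad
\delta^2=\frac g{g-1}\kappa,\qquad
h^3=2\delta^2+\delta\omega=\frac{2g+1}{2g-2}\kappa.
\end{equation}

Pull the family back to $X\times_BX$. Let $x_1,x_2$ be the tautological
sections, and let $\ell_i$, $\delta_i$ be the restrictions of $\ell$, $\delta$ to
$x_i$. For integers $t_1,t_2$, translation by $\sum t_i(x_i-\eta)$ takes $\ell$ to
$\ell+\sum t_i\,h(\cdot,x_i)$. It therefore takes $\theta$ to
\[
\theta-t_1\ell_1-t_2\ell_2-\tfrac12(t_1^2\delta_1+2t_1t_2h+t_2^2\delta_2).
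\]
Since $f_*e^\theta=1$ and $f_*$ is invariant under translations,
\[
f_*e^{\theta-t_1\ell_1-t_2\ell_2}
=\exp\tfrac12(t_1^2\delta_1+2t_1t_2h+t_2^2\delta_2).
\]
Comparison of coefficients yields
\[
f_*(e^\theta\ell_1^2)=\delta_1,\qquad f_*(e^\theta\ell_1^4)=3\delta_1^2,\qquad
f_*(e^\theta\ell_1^3\ell_2^3)=6h^3+9h\delta_1\delta_2,
\]
and the last term has degree $0$. With \eqref{eqH} this gives the right column of
the following table.
\[
\renewcommand\arraystretch{2.1}
\begin{array}{c|c|c}
\rho&\chi(\rho)/N&\deg\zeta_\rho/(z_\rho\kappa)\\ \hline
1^{g+1}&1&\dfrac1{24}-\dfrac{\sigma^2}2\\
2\,1^{g-1}&-\dfrac ug&\dfrac{\sigma(2g-1)}{4(g-1)}\\
3\,1^{g-2}&\dfrac{u^2-g}{g(g-1)}&-\dfrac g{4(g-1)}\\
2^2\,1^{g-3}&\dfrac{(g-3)u^2+2g}{g(g-1)(g-2)}&\dfrac{2g+1}{24(g-1)}
\end{array}
\]
For the middle column, let $T_2$, $T_3$, $T_{22}$ be the sums of the three
nontrivial conjugacy classes in the table. Then $T_2$ acts as the sum of the
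contents of the boxes, which is $-(g+1)u/2$. Next, $T_3+\binom{g+1}2$ acts as the
sum of their squares, which is $(g+1)(2u^2+g)/6$. Finally
$T_2^2=\binom{g+1}2+3T_3+2T_{22}$. The four products of the entries in a row add
up to $(g^2-u^2)(g+3)/\big(24g(g-1)(g-2)\big)$.
\end{proof}

\section{On the true threshold}

For a general curve, $d_0(C,k)$ is finite by \cite{CKP}, and we have bounded it
only from below. The number $(k+2)g$ in (\ref{cor}) is the degree at which the
two lengths
\[
r-g+g^2/d\qquad\text{and}\qquad r-g+g/(k+2)
\]
coincide. Up to lower order terms, the first is the length supplied by
(\ref{thmA}), and the second is the length supplied by linear series through
(\ref{prop21})(ii). We know of no further obstruction, and so we ask:

\begin{question}
Let $k\ge1$ be fixed and let $C$ be a general curve of genus $g$. Is
$d_0(C,k)=(k+2+o(1))\,g$ as $g\to\infty$?
\end{question}

\end{document}
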